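\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{cor}[definition]{Corollary}
\newtheorem*{problem}{Problem}
\newtheorem*{notation}{Notations}
\numberwithin{equation}{section}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\sign}{sign}

\title[Strong Solutions for Real-Valued Self-Similar Processes]{Strong Solutions to the Jump-Type SDE for Real-Valued Self-Similar Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

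\begin{abstract}
D\"oring represented the symmetric real-valued self-similar Markov processes that leave zero continuously, and whose absolute value has no upward jumps, as weak solutions to a jump-type SDE. He asked whether pathwise uniqueness holds among symmetric solutions.

We determine exactly when it does, which is also when the solution is strong. Without sign-changing jumps, this happens if and only if there is a Brownian part and zero is recurrent. With sign-changing jumps, it happens if and only if there is a Brownian part and an explicit series built from the Laplace exponent is non-negative. The series takes both signs, already for squared Bessel processes with random sign flips. The proof rests on an explicit homogeneous harmonic function for two solutions driven by the same noise.
\end{abstract}
\maketitle

\section{Introduction and Main Results}

\subsection{The Strong Classification Problem for Self-Similar Markov Processes}
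A strong Markov family $(P^z)$ on $[0,\infty)$ or $\R$ with c\`adl\`ag paths is self-similar if, for all $l>0$, the process $(l^{-1}Z_{lt})_{t\geq0}$ under $P^z$ has law $P^{z/l}$. Other indices of self-similarity reduce to this one by a power map. One may classify the laws of such processes, or ask for more and construct their paths as functionals of a Brownian motion and a Poisson random measure. The latter is called a strong classification in \cite{D}. We recall what is known, writing $T_0$ for the first hitting time of zero.

\subsubsection*{(I) Non-Negative Processes}
Up to $T_0$, these are time-changed exponentials of possibly killed L\'evy processes (Lamperti \cite{L}). Their recurrent extensions were characterized by Fitzsimmons \cite{F} and Rivero \cite{R}. For spectrally negative L\'evy processes, D\"oring and Barczy \cite{DB} obtained a strong classification of the extensions that leave zero continuously: they are the pathwise unique strong solutions to an SDE. See also Li and Pu \cite{LP}.

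\subsubsection*{(II) Laws of Real-Valued Processes}
Chaumont, Pant\'i and Rivero \cite{CPR} extended Lamperti's representation to $\R\setminus\{0\}$. Dereich, D\"oring and Kyprianou \cite{DDK} then treated the entrance from zero, and Pant\'i, Pardo and Rivero \cite{PPR} the recurrent extensions. These results require neither symmetry nor one-sided jumps. They concern laws, and do not say whether a driving noise determines the path after $T_0$.

\subsubsection*{(III) The SDE for Symmetric Processes}
Suppose that $-Z$ under $P^z$ has law $P^{-z}$ and that $|Z|$ has no upward jumps. Up to $T_0$ the process is then described by a Lamperti--Kiu quintuple $(a,\sigma^2,\Pi,q,V)$. Here $(a,\sigma^2,\Pi)$, with $\sigma\geq0$, is the triplet of a spectrally negative L\'evy process killed at rate $q$, with Laplace exponent $\Psi$, and $V$ is a finite measure on $[-1,0)$. Let $\bar\Pi$ be the sum of $V$, of $q\delta_0$ and of the image of $\Pi$ under the exponential map. The main theorem of D\"oring \cite{D} states that the processes of this kind that leave zero continuously correspond to the quintuples with
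\begin{align}\label{cond}
c:=\Psi(1)+\int(|u|-1)\,V(du)>0,
\end{align}
and that they can be constructed as \emph{weak} solutions to
\begin{align}\label{E}
\begin{split}
Z_t&=z+b\int_0^t\sign(Z_s)\,ds+\sigma\int_0^t\sqrt{|Z_s|}\,dB_s\\
&\quad+\int_0^t\int_0^{1/|Z_{s-}|}\int_{[-1,1]} Z_{s-}(u-1)\,\widetilde\cN(ds,dr,du).
\end{split}
\end{align}
In this equation $b=\Psi(1)+\int(u-1)V(du)$, $B$ is a Brownian motion, $\cN$ is a Poisson random measure with intensity $ds\,dr\,\bar\Pi(du)$, and $\widetilde\cN$ is its compensated version. The following question is left open in \cite{D}.

\begin{problem}
Does pathwise uniqueness hold among symmetric solutions to \eqref{E}, so that the classification is strong?
\end{problem}

We answer it for every quintuple satisfying \eqref{cond}. This condition is assumed from now on.

\begin{notation}
The noise $(B,\cN)$ is given relative to a filtration $(\cG_t)$ satisfying the usual conditions. By a \emph{solution} we mean an adapted c\`adl\`ag process that satisfies \eqref{E} and, like the processes of \cite{D}, spends zero Lebesgue time at zero. The value of $\sign(0)$ is therefore irrelevant. A solution is \emph{strong} if it is adapted to the augmented filtration of the noise. For $\eps>0$ we put $\beta_1=T_0$ and
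\begin{align}\label{times}
\alpha_k=\inf\{t\geq\beta_k:|Z_t|=\eps\},\qquad \beta_{k+1}=\inf\{t\geq\alpha_k:Z_t=0\}.
\end{align}
\end{notation}

\begin{definition}
A solution is \emph{symmetric} if, for all $\eps$ and $k$, conditionally on the stopped path $Z_{\cdot\wedge\beta_k}$ and on $\beta_k<\infty$, the sign of $Z_{\alpha_k}$ is uniform on $\{\pm1\}$.
\end{definition}

Symmetry of the marginals would be too weak a requirement. For a Brownian motion $W$, both $\sign(W)W^2$ and $W^2$ multiplied by a single independent fair sign have symmetric laws and solve $dZ=\sign(Z)dt+2\sqrt{|Z|}\,dB$ weakly.

\begin{proposition}\label{weak}
For every $z\in\R$ there is a symmetric solution issued from $z$, and the joint law of $(Z,B,\cN)$ is the same for all of them. If $V\neq0$, every solution is symmetric.
\end{proposition}

A solution whose law belongs to a symmetric strong Markov family is symmetric in our sense. The proposition thus identifies the symmetric solutions with the processes of \cite{D}.

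\subsection{Main Result}
For $\lambda\geq0$ define
\begin{align*}
\psi_\pm(\lambda)=\Psi(\lambda)+\int\big(\pm|u|^\lambda-1\big)\,V(du).
\end{align*}
The function $\psi_+$ is convex with $\psi_+(0)\leq0<c=\psi_+(1)$. Let $\theta\in[0,1)$ be its largest zero. Solutions return to zero almost surely if $\theta>0$, and have no zero at positive times if $\theta=0$. On $[\theta,\infty)$ both $\psi_+$ and $\psi_-$ increase strictly to infinity. Let $\kappa$ be the zero of $\psi_-$ in this interval. Then $\kappa>\theta$ if $V\neq0$, and $\kappa=\theta$ if $V=0$.

For $n\geq0$ set $\lambda_n=\kappa+n/2$ and
\begin{align*}
(\psi_n,\mu_n)=\begin{cases}\big(\psi_-(\lambda_n),\ \lambda_n\big),&n\text{ even},\\ \big(\psi_+(\lambda_n),\ \lambda_n-\theta\big),&n\text{ odd}.\end{cases}
\end{align*}
Note that $\psi_0=0$ and $\psi_n>0$ for $n\geq1$. For $\sigma>0$ and $V\neq0$ we define
\begin{align}\label{Gamma}
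\Gamma=\sum_{n=0}^\infty\Big(\frac1{\mu_n}-\frac1{\mu_{n+1}}\Big)\prod_{j=1}^n\Big(1-\frac{\sigma^2\lambda_j(\lambda_j-\theta)}{\psi_j}\Big).
\end{align}
The products are bounded by Lemma \ref{BV}, so the series converges absolutely.

\begin{theorem}\label{main}
Consider \eqref{E} with $z=0$, or with arbitrary $z$ if $\theta>0$. The following are equivalent.
\begin{itemize}
\item[\textbf{(I)}] There is a strong symmetric solution.
\item[\textbf{(II)}] Pathwise uniqueness holds among symmetric solutions.
\item[\textbf{(III)}] $\sigma>0$, and either $V=0$ and $\theta>0$, or $V\neq0$ and $\Gamma\geq0$.
\end{itemize}
In the remaining case $z\neq0$, $\theta=0$, statements \textbf{(I)} and \textbf{(II)} always hold.
\end{theorem}

Both signs of $\Gamma$ occur for large classes of quintuples.

\begin{cor}\label{cor1}
Suppose $\sigma>0$ and $V\neq0$.
\begin{itemize}
\item[\textbf{(a)}] If $\theta=0$, then $\Gamma\geq0$.
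\item[\textbf{(b)}] If $c$ and $\bar\Pi$ are fixed, then $\Gamma>0$ for all sufficiently small $\sigma>0$.
\item[\textbf{(c)}] If $\theta>0$ and $V$ is replaced by $V+p\delta_{-1}$, then $\Gamma<0$ for all sufficiently large $p$.
\end{itemize}
\end{cor}

By (b), any sufficiently small Brownian part makes the solution from zero strong, although it is not strong for $\sigma=0$. The modification in (c) does not change the law of $|Z|$, yet it rules out strong solutions. In the simplest family the whole phase diagram can be described.

\begin{cor}\label{cor2}
Let $z=0$, $\sigma=2$, $c=d>0$ and $\bar\Pi=p\delta_{-1}$ with $p\geq0$. Thus $|Z|$ is a squared Bessel process of dimension $d$, and the sign flips at rate $p/|Z|$.
\begin{itemize}
\item[\textbf{(a)}] If $d\geq2$, the symmetric solution is strong if and only if $p>0$.
\item[\textbf{(b)}] If $d<2$, there is $p_c(d)\in[0,\infty)$ such that it is strong if and only if $p\leq p_c(d)$.
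\item[\textbf{(c)}] $p_c(d)>0$ if and only if $d>d_*=2-2\theta_*$, where $\theta_*$ is the unique zero in $(0,\frac12)$ of
\begin{align}\label{star}
\theta\mapsto\sum_{k=0}^\infty\Big(\frac1{k+\theta}-\frac2{k+1/2}+\frac1{k+1+\theta}\Big).
\end{align}
\end{itemize}
\end{cor}
Numerically, $d_*\approx1.436$.

The number $\Gamma$ arises as follows. For two solutions with the same noise we construct a function $G\geq0$ of $(z_1,z_2)$ that is homogeneous of degree $\theta$, vanishes exactly on the diagonal, and is harmonic off the antidiagonal $\{z_1=-z_2\}$. Along the antidiagonal it has a kink, which is concave if $\Gamma>0$ and convex if $\Gamma<0$. This sign decides whether two solutions can separate at the origin.

\subsection{Connection to Other Self-Similar SDEs}
If $\bar\Pi=0$ and $\theta>0$, then $Y=\sign(Z)|Z|^\theta$ solves $dY=\sigma\theta|Y|^{\beta}dB$ with $\beta=1-1/(2\theta)<1/2$. For $\beta\in(0,1/2)$, Theorem \ref{main} recovers the pathwise uniqueness theorem of Bass, Burdzy and Chen \cite{BBC}, whose methods are suggested in \cite{D} as a possible approach to the problem. They show that one solution ``chases'' the other on its way out of zero. Estimate \eqref{energy} below plays the same role. For a scale-invariant equation in higher dimensions that is unique in law but has no strong solution, by a different mechanism, see Luo and Zhao \cite{LZ}.

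Several general ideas used below are borrowed. Strong solvability is studied through the two-point motion by Le Jan and Raimond \cite{LR}. Excluding strong solutions by slightly perturbing the noise goes back to Tsirelson \cite{T}. That joint uniqueness in law and strong existence imply pathwise uniqueness is the argument of Cherny \cite{C}. Power series whose coefficients are products of values of a Laplace exponent were used for positive self-similar processes by Patie \cite{P}.

\subsection*{Organization of the Article}
Proposition \ref{weak} is proved in Section \ref{S1}. The harmonic function is constructed in Section \ref{S2} and applied to pairs of solutions in Section \ref{S3}. Section \ref{S4} contains the uniqueness proof. Section \ref{S5} completes the proof of Theorem \ref{main}, and Section \ref{S6} deduces the corollaries.

\section{Proofs}

Every solution satisfies $|Z_t|\leq|Z_{t-}|$ and is quasi-left-continuous. Its martingale part has predictable quadratic variation $C_0\int_0^t|Z_s|ds$, where $C_0=\sigma^2+\int(1-u)^2\bar\Pi(du)<\infty$. In particular $E[\sup_{s\leq t}Z_s^2]<\infty$. With $Df(x)=xf'(x)$, the generator of \eqref{E} at $x\neq0$ is $|x|^{-1}\cK$, where
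\begin{align*}
\cK f(x)=c\,Df(x)+\frac{\sigma^2}2D(D-1)f(x)+\int\big(f(ux)-f(x)-(|u|-1)Df(x)\big)\bar\Pi(du).
\end{align*}
By the L\'evy--Khintchine formula,
\begin{align}\label{eigen}
\cK|x|^\lambda=\psi_+(\lambda)|x|^\lambda,\qquad \cK\big(\sign(x)|x|^\lambda\big)=\psi_-(\lambda)\sign(x)|x|^\lambda.
\end{align}
Hence $\cK$ annihilates $|x|^\theta$ and $\mathsf s(x):=\sign(x)|x|^\kappa$.

We call $U$ a (super)martingale on $[\tau,\tau']$ if $U_{t\wedge\tau'}-U_{t\wedge\tau}$ is one. Two standard localizations are used repeatedly. First, let a locally bounded Borel function be $C^2$ near the closure of a bounded open set. Then It\^o's formula applies up to and including the exit time from that set. To see this, split the function with a smooth cutoff; the remainder contributes only through the exit jump. Secondly, for bounded continuous functions of solutions, the (super)martingale property passes to increasing limits of stopping times, by quasi-left-continuity. It thus extends up to and including the hitting time of a closed set.

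\subsection{Symmetric Solutions}\label{S1}
We use the following result of D\"oring and Barczy \cite[Theorem 2.1]{DB}. If $c>0$, then for each $x\geq0$ the equation
\begin{align}\label{X}
X_t=x+ct+\sigma\int_0^t\sqrt{X_s}\,dW_s+\int_0^t\int_0^{1/X_{s-}}\int X_{s-}(|u|-1)\,\widetilde\cN(ds,dr,du)
\end{align}
has a pathwise unique non-negative strong solution. These solutions form a self-similar Markov family, whose Lamperti L\'evy process has Laplace exponent $\psi_+$. This L\'evy process is killed or drifts to $-\infty$ exactly when $\theta>0$. By \cite{L}, from $x>0$ zero is therefore hit almost surely if $\theta>0$ and never if $\theta=0$. Since $X_t-ct$ is a martingale, $X$ reaches every level above $x$.

\begin{lemma}\label{glue}
\textbf{(a)} The solution to \eqref{X} spends no time at zero.

\textbf{(b)} Let $Z$ be adapted and c\`adl\`ag, satisfy $|Z_t|\leq|Z_{t-}|$, and spend no time at zero. Suppose that for every $\eps$ its increments satisfy \eqref{E} on $[0,\beta_1]$ and on all $[\alpha_k,\beta_{k+1}]$. Then $Z$ is a solution, and $|Z|$ solves \eqref{X} with $W=\int\sign(Z)\,dB$.
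\end{lemma}
\begin{proof}
(b) Let $f_0(x)=x$ or $f_0(x)=|x|$. Choose a smooth $f$ that vanishes on $[-1,1]$ and equals $f_0$ outside $[-2,2]$, and put $f_\eps=\eps f(\cdot/\eps)$. It\^o's formula holds for $f_\eps(Z)$ on the whole time axis, since none of its terms changes on $[\beta_k,\alpha_k]$. Its drift is $A(Z_s/\eps)$, where $A(x)=|x|^{-1}\cK f(x)$. The function $A$ is locally bounded, and for $|x|\geq4$
\[
\big|A(x)-|x|^{-1}\cK f_0(x)\big|\leq |x|^{-1}\|f-f_0\|_\infty\,\bar\Pi\big([-\tfrac12,\tfrac12]\big).
\]
Moreover $|x|^{-1}\cK f_0(x)$ equals $b\sign(x)$ or $c$, respectively. The $f_\eps$ are uniformly Lipschitz. Dominated convergence for Lebesgue and stochastic integrals now gives \eqref{E} and \eqref{X} as $\eps\to0$.

(a) The same limit for $f_\eps(X)$ gives \eqref{X} with $ct$ replaced by $c\int_0^t\1_{\{X_s>0\}}ds$. As $c>0$, the claim follows.
\end{proof}

In the next lemma the starting point may be $\cG_0$-measurable, so that the lemma can be applied after stopping times.

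\begin{lemma}\label{basic}
Let $Z$ be a solution, $0<\eps<K$, $\zeta=\inf\{t:|Z_t|\geq K\}$ and $n_\eps=\#\{k:\beta_k<\zeta\}$.
\begin{itemize}
\item[\textbf{(a)}] For a given starting point, $Z_{\cdot\wedge T_0}$ is a measurable function of the noise, the same for all solutions. Two solutions with the same noise and initial value agree up to $T_0$.
\item[\textbf{(b)}] $E[n_\eps]\leq(K/\eps)^\theta$.
\item[\textbf{(c)}] Suppose $V\neq0$. Let $U$ be a bounded adapted c\`adl\`ag process stopped at a stopping time $\tau\leq\zeta$. Assume that, for all small $\eps$, it is a martingale on $[0,\beta_1]$ and on all $[\alpha_k,\beta_{k+1}]$, and that $|U|\leq C\eps^\kappa$ on all $[\beta_k,\alpha_k]\cap[0,\tau]$. Then $U$ is a martingale.
\item[\textbf{(d)}] If $V\neq0$, or if $\theta>0$ and $Z$ is symmetric, then $\mathsf s(Z_{\cdot\wedge\zeta})$ is a martingale.
\end{itemize}
\end{lemma}
\begin{proof}
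(a) Let $Z_0\neq0$. Up to and including its first zero or change of sign, $|Z|$ agrees with the strong solution to \eqref{X} driven by $\sign(Z_0)B$ and $\cN$. The first change of sign occurs at the first atom $(s,r,u)$ with $u<0$ and $r|Z_{s-}|\leq1$. Now iterate. Since $V$ is finite, changes of sign do not accumulate before $T_0$.

(b) If $\theta=0$, there is no zero at positive times, so $n_\eps\leq1$. If $\theta>0$, optional stopping for $|Z|^\theta$ shows that, given $\cG_{\alpha_k}$, the level $K$ is reached during $[\alpha_k,\beta_{k+1}]$ with probability $(\eps/K)^\theta$. So $n_\eps$ is dominated by a geometric variable with mean $(K/\eps)^\theta$.

(c) Let $A^\eps_t=\sum_k(U_{t\wedge\alpha_k}-U_{t\wedge\beta_k})$. Then $|A^\eps_t|\leq2C\eps^\kappa n_\eps$, and $U-A^\eps$ is a martingale by dominated convergence. By (b) and $\kappa>\theta$, we have $A^\eps_t\to0$ in $L^1$.

(d) For $V\neq0$ apply (c). For $V=0$ we have $\kappa=\theta$. Defining $A^\eps$ from $U=\mathsf s(Z_{\cdot\wedge\zeta})$, we get
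\[
|A_t^\eps|\leq\eps^\theta+\eps^\theta\sup_n\Big|\sum_{k\leq n}\1_{\{\beta_k<\zeta\}}\sign(Z_{\alpha_k})\Big|.
\]
By symmetry the sum is a martingale in $n$. Doob's inequality and (b) give $E|A^\eps_t|=O(\eps^{\theta/2})$, and we conclude as in (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{weak}]
\textbf{Step 1) Existence.} Let $X$ solve \eqref{X} from $|z|$. On each excursion interval of $X$ away from zero there are exactly two right-continuous $\{\pm1\}$-valued functions that change sign precisely at the atoms of $\cN$ with $u<0$ and $rX_{s-}\leq1$. Choose one of them by an independent fair coin for each interval. If $z\neq0$, use on the initial interval the one starting at $\sign(z)$. Multiply $X$ by the chosen signs to obtain $Z$.

The conditional law of $(Z_s)_{s\leq t}$ given $(W,\cN)$ depends only on the restriction of $(W,\cN)$ to $[0,t]$. So $(W,\cN)$ is still a noise for the augmented filtration of $(Z,W,\cN)$. Put $B=\int\sign(Z)\,dW$. Away from zero, integration by parts gives
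\[
dZ_t=\sign(Z_{t-})\,dX_t+\int_0^{1/|Z_{t-}|}\int Z_{t-}(u-|u|)\,\cN(dt,dr,du).
\]
This is \eqref{E}, because $b=c+\int(u-|u|)V(du)$. By Lemma \ref{glue}, $Z$ is a solution. It is symmetric by construction.

\textbf{Step 2) Fair signs.} Under either assumption of Lemma \ref{basic}(d), optional stopping shows that $\sign(Z_{\alpha_k})$ is uniform given $\cG_{\beta_k}$. In particular, every solution is symmetric if $V\neq0$.

\textbf{Step 3) Joint law.} Let $Z$ be symmetric. Consider the pieces of $Z$ and of the noise increments on $[0,\beta_1]$, $[\alpha_1,\beta_2]$, $[\alpha_2,\beta_3],\dots$, each shifted to start at time zero. By Step 2 and Lemma \ref{basic}(a), they are independent and their laws do not depend on the solution. In the case $V=0$, $\theta=0$, which Step 2 does not cover, there is just one non-trivial piece and the definition of symmetry suffices. So the law of the concatenation of the pieces does not depend on the solution.

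This concatenation arises from $(Z,B,\cN)$ by deleting a predictable set of times contained in $\{|Z|\leq\eps\}$. On bounded intervals the Lebesgue measure of that set tends to zero with $\eps$. Since $Z$ is right-continuous, the concatenated triple converges to $(Z,B,\cN)$ in probability at each fixed time, the random measures being evaluated on sets of finite intensity. This determines the joint law.
\end{proof}

\subsection{A Harmonic Function for the Ratio}\label{S2}
In Sections \ref{S2}--\ref{S4} we assume $\sigma>0$ and $\kappa>0$. Write $y=y(x)=\sign(x)\sqrt{|x|}$ and define, for $0<|x|<1$,
\begin{align*}
\cR f=(1+y)\,\cK f-\sigma^2y\,D(D-\theta)f.
\end{align*}
We shall see in \eqref{two} that this operator governs the ratio of two solutions. Put
\begin{align*}
m_n=\lambda_n(\lambda_n-\theta),\qquad v_{-1}=0,\qquad v_n=\prod_{j=1}^n\Big(\frac{\sigma^2m_j}{\psi_j}-1\Big),\quad n\geq0.
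\end{align*}

\begin{lemma}\label{BV}
We have $\psi_+(\lambda)\geq\frac{\sigma^2}2\lambda(\lambda-\theta)$ for $\lambda\geq\theta$, and the sequence $(v_n)$ has bounded variation.
\end{lemma}
\begin{proof}
By the L\'evy--Khintchine formula, $\psi_+(\lambda)-\frac{\sigma^2}2\lambda(\lambda-\theta)$ is convex. It is non-positive at $0$ and vanishes at $\theta$. If $\theta=0$, its right derivative at $0$ is $\psi_+'(0+)\geq0$. In either case it is non-negative on $[\theta,\infty)$.

It follows that $\psi_j\geq\sigma^2m_j/2-2V([-1,0))$. Also $\psi_\pm(\lambda)/\lambda^2\to\sigma^2/2$ as $\lambda\to\infty$. So for large $j$ the $j$th factor of $v_n$ lies in $(0,1+Cj^{-2}]$. Hence $(v_n)$ is bounded and eventually of constant sign, and the upward increments of $|v_n|$ are summable. This gives bounded variation.
\end{proof}

For $x\in[-1,1]$ define $h(x)=\mathsf s(x)$ if $V=0$, and
\begin{align*}
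h(x)=\mathsf s(x)\sum_{n=0}^\infty h_n\,y(x)^n,\qquad h_n=\frac{v_n+v_{n-1}}{m_n},\qquad\text{if }V\neq0.
\end{align*}

\begin{lemma}\label{h}
The function $h$ is continuous and strictly increasing on $[-1,1]$. It is $C^2$ on $[-1,0)\cup(0,1)$ and satisfies $\cR h=0$. Moreover,
\begin{align}\label{gamma}
\gamma:=h'(-1)-\frac\theta2\big(h(1)-h(-1)\big)=\begin{cases}0,&V=0,\\ \Gamma,&V\neq0.\end{cases}
\end{align}
\end{lemma}
\begin{proof}
For $V=0$ everything is immediate from \eqref{eigen} and $\kappa=\theta$. Let $V\neq0$.

\textbf{Step 1) Regularity.} Continuity follows from $h_n=O(n^{-2})$. By Lemma \ref{BV}, the sequences $(n^jh_n)_n$ have bounded variation for $j=0,1,2$. So the power series $(1-y)\sum_nn^jh_ny^n$ have absolutely summable coefficients. Therefore $\sum_n h_ny^n$ is $C^2$ on $[-1,1)$.

\textbf{Step 2) The equation.} Let $e_n=\mathsf s\,y^n=\sign(x)^{n+1}|x|^{\lambda_n}$. By \eqref{eigen},
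\[
\cR e_n=\psi_ne_n+(\psi_n-\sigma^2m_n)e_{n+1}.
\]
The definitions give $h_n\psi_n=\sigma^2v_{n-1}$ for all $n\geq0$. Consequently
\[
\cR(h_ne_n)=\sigma^2(v_{n-1}e_n-v_ne_{n+1}),
\]
and the sum over $n$ telescopes to zero for $|x|<1$. We may apply $\cR$ termwise, since the integrand in $\cK e_n(x)$ is bounded by $C(1+n)^2|x|^{\lambda_n}(1-u)^2$.

\textbf{Step 3) Monotonicity.} Fix $l\in(0,1]$. The coefficient of $D^2$ in $\cR$ is $\frac{\sigma^2}2(1-y)>0$, and the integral in $\cR f(x)$ only involves values of $f$ on $[-|x|,|x|]$. So $\cR f(x)\leq0$ whenever $f$ attains its maximum over $[-l,l]$ at a point with $0<|x|<l$. For $\lambda>\kappa$, Lemma \ref{BV} gives
\[
\cR|x|^\lambda\geq\frac{\sigma^2}2(1-y)\lambda(\lambda-\theta)|x|^\lambda>0.
\]
Thus $\pm h+\eps|x|^\lambda$ has no maximum at such a point. It has none at $0$ either, because $h\sim h_0\mathsf s$ there, with $h_0>0$. Letting $\eps\to0$, we see that $h$ attains its maximum and minimum over $[-l,l]$ at the endpoints.

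In particular $h(l)\neq h(-l)$. By continuity in $l$ and the behaviour at zero, $h(l)>h(-l)$ for all $l$. So $h(-l)\leq h\leq h(l)$ on $[-l,l]$ for all $l$, which means that $h$ is non-decreasing. It is analytic and non-constant on $(-1,0)$ and on $(0,1)$, hence strictly increasing.

\textbf{Step 4) The value of $\gamma$.} The sequence $(\lambda_nh_n)$ has bounded variation and tends to zero. By Abel's theorem $h'(-1)=\sum_n(-1)^n\lambda_nh_n$. Also $h(1)-h(-1)=2\sum_{n\text{ even}}h_n$. Therefore
\[
\gamma=\sum_{n=0}^\infty(-1)^n\frac{v_n+v_{n-1}}{\mu_n}=\sum_{n=0}^\infty(-1)^nv_n\Big(\frac1{\mu_n}-\frac1{\mu_{n+1}}\Big)=\Gamma.\qedhere
\]
\end{proof}

\subsection{The Two-Point Motion}\label{S3}
For $(z_1,z_2)\neq0$ put
\[
M=|z_1|\vee|z_2|,\qquad R=z_1z_2/M^2\in[-1,1].
\]
Thus $R$ is the coordinate of smaller modulus divided by the other one, and $|z_1-z_2|=M(1-R)$. For a pair $\bZ=(Z^1,Z^2)$ of solutions with the same noise we write $M_t$ and $R_t$. An atom of $\cN$ that affects the pair multiplies either both coordinates by $u$, or only the one of smaller modulus. So a jump never reverses the order of $|Z^1|$ and $|Z^2|$, and never increases $|R|$.

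\begin{proposition}\label{mart}
Let $f=A_0+A_1h$ with constants $A_0,A_1$, and put
\[
F=M^\theta f(R),\qquad F(0)=0,\qquad \partial f=Df(-1)-\tfrac\theta2f(-1).
\]
Let $\bZ$ be a pair of symmetric solutions with the same noise, and $\tau$ a stopping time with $\bZ_\tau\neq0$ on $\{\tau<\infty\}$. Let $\tau'=\inf\{t\geq\tau:M_t\notin(0,K)\}$. If $\partial f\geq0$, then $F(\bZ)$ is a supermartingale on $[\tau,\tau']$. If $\partial f=0$, it is a martingale there.
\end{proposition}
\begin{proof}
It suffices to prove the first assertion. In Steps 1--3 we show that each point off the diagonal has a neighbourhood such that $F(\bZ)$ is a supermartingale from any stopping time until the next exit from it. We may assume $|z_2|\leq|z_1|$.

\textbf{Step 1) $0<|z_2|<|z_1|$.} Write $D_i=z_i\partial_i$ and $y_i=y(z_i)$. The generator of the pair is
\begin{align*}
\cL F&=\sum_{i=1}^2\frac1{|z_i|}\Big(cD_i+\frac{\sigma^2}2D_i(D_i-1)\Big)F+\frac{\sigma^2}{y_1y_2}D_1D_2F\\
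&\quad+\frac1{|z_1|}\int\big(F(uz_1,uz_2)-F-(|u|-1)(D_1+D_2)F\big)\bar\Pi(du)\\
&\quad+\Big(\frac1{|z_2|}-\frac1{|z_1|}\Big)\int\big(F(z_1,uz_2)-F-(|u|-1)D_2F\big)\bar\Pi(du).
\end{align*}
On $F=|z_1|^\theta f(z_2/z_1)$, the operator $D_2$ acts as $D$ and $D_1$ acts as $\theta-D$. Furthermore $F(uz_1,uz_2)=|u|^\theta F$ and
\[
(\theta-D)(\theta-D-1)=\theta(\theta-1)+2D(D-\theta)-D(D-1).
\]
With $y=y(R)=y_2/y_1$ and $\psi_+(\theta)=0$, we obtain
\begin{align}\label{two}
\begin{split}
|z_1|^{1-\theta}\cL F&=\psi_+(\theta)f+(y^{-2}-1)\cK f+\sigma^2(1-y^{-1})D(D-\theta)f\\
&=\frac{1-y}{y^2}\,\cR f=0.
\end{split}
\end{align}
So $F(\bZ)$ is a martingale near such a point.

\textbf{Step 2) $z_2=0\neq z_1$.} Up to and including the exit from a small neighbourhood, $F(\bZ)=A_0|Z^1|^\theta+A_1U$ with $U=|Z^1|^\theta h(R)$. The first term is a martingale. If $V=0$, then $U=\sign(z_1)\mathsf s(Z^2)$ is a martingale by Lemma \ref{basic}(d).

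If $V\neq0$, use the times \eqref{times} for $Z^2$. By Step 1, $U$ is a martingale on $[0,\beta_1]$ and on all $[\alpha_k,\beta_{k+1}]$. On $[\beta_k,\alpha_k]$ we have $|U|\leq C\eps^\kappa$. This bound includes the exit time, since jumps increase neither $|Z^1|$ nor $|R|$. So Lemma \ref{basic}(c) applies.

\textbf{Step 3) $z_1=-z_2\neq0$.} Near such a point $F=|z_1z_2|^{\theta/2}\phi(|\rho|)$, where $\rho=\log|z_1/z_2|$ and $\phi(r)=e^{\theta r/2}f(-e^{-r})$. By Lemma \ref{h}, $\phi$ is $C^2$ on $[0,\infty)$, and $\phi'(0)=-\partial f\leq0$. The function $\rho\mapsto\phi(|\rho|)-\phi'(0)|\rho|$ is $C^2$ on $\R$. The quotient $|\rho|/|z_1+z_2|$ extends to a smooth positive function near our point. Hence, locally,
\[
F=F_1+|z_1+z_2|\,F_2\qquad\text{with }F_1,F_2\in C^2\text{ and }F_2\leq0.
\]
The continuous martingale part of $Z^1+Z^2$ has a strictly positive quadratic variation density here. By the occupation formula the pair spends no time on the antidiagonal. Let $L$ be the local time of $Z^1+Z^2$ at zero. The formulas of It\^o and Tanaka show that the increment of $F(\bZ)$ is a martingale plus
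\[
\int\cL F(\bZ_s)\1_{\{Z_s^1+Z_s^2\neq0\}}\,ds+\int F_2(\bZ_s)\,dL_s.
\]
The first integral vanishes by \eqref{two}, and the second is non-increasing.

\textbf{Step 4) Patching.} Cover the compact set $\{M\leq K,\ |z_1-z_2|\geq1/n\}$ by finitely many of these neighbourhoods. As paths are c\`adl\`ag, successive stopping gives the supermartingale property until the exit from this set. Let $n\to\infty$. The function $F$ is continuous away from the origin. It is also continuous at the origin if $\theta>0$, and the origin is not reached if $\theta=0$. So the property holds until $\tau'$ or the hitting time of the diagonal. After that time $Z^1=Z^2$ until $\tau'$, by Lemma \ref{basic}(a), and $F(\bZ)=f(1)|Z^1|^\theta$ is a martingale.
\end{proof}

From now on we write
\begin{align*}
g=h(1)-h,\qquad G=M^\theta g(R),\qquad G(0)=0.
\end{align*}
By Lemma \ref{h}, $G\geq0$ vanishes exactly on the diagonal, and $\partial g=\gamma$.

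\subsection{Pathwise Uniqueness}\label{S4}
If $\gamma\geq0$, then $G(\bZ)$ is a supermartingale away from the origin. It remains to show that it gains nothing at the origin. We write $X^i=|Z^i|$ and $Y^i=y(Z^i)$. The Brownian part of $X^i$ is then $\sigma\int Y^i\,dB$.

\begin{proposition}\label{rec}
If $\theta>0$ and $\gamma\geq0$, two symmetric solutions with the same noise and starting point $z$ coincide.
\end{proposition}
\begin{proof}
Fix $K>|z|$ and $\eps<K/2$. Define $\bar\alpha_k$, $\bar\beta_k$ and $\bar\zeta$ like $\alpha_k$, $\beta_k$ and $\zeta$, with $M$ in place of $|Z|$. The solutions agree up to $\bar\beta_1$. Each $\bar\alpha_k$ is one of the times $\alpha_j$ of $Z^1$ or of $Z^2$. So Lemma \ref{basic}(b) gives
\begin{align}\label{count}
E\big[\#\{k:\bar\alpha_k<\bar\zeta\}\big]\leq2(K/\eps)^\theta.
\end{align}

\textbf{Step 1)} We claim that
\begin{align}\label{energy}
E\bigg[\int_0^{\bar\zeta}\1_{\{M_s>0\}}M_s^{\theta-3}(Z^1_s-Z^2_s)^2\,ds\bigg]<\infty.
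\end{align}
Put $S=X^1+X^2$, $w=(X^1\wedge X^2)/S\leq\frac12$ and $\varphi(v)=(1-v)^\theta-1+\theta v$. For almost all times $w>0$, and the drift of $S^\theta$ is $S^{\theta-1}$ times
\begin{align*}
&2c\theta-\frac{\sigma^2}2\theta(1-\theta)\frac{(Y^1+Y^2)^2}S\\
&\quad+\int\Big[\frac{\varphi(1-|u|)}{1-w}+\Big(\frac1w-\frac1{1-w}\Big)\varphi\big(w(1-|u|)\big)\Big]\bar\Pi(du).
\end{align*}
The Taylor series of $\varphi$ starts at order two and has negative coefficients. So $0\geq\varphi(wv)\geq w^2\varphi(v)$ for $v\in[0,1]$, and the square bracket is at least
\[
(1+2w)\varphi(1-|u|)\geq2\varphi(1-|u|).
\]
Now use $(Y^1+Y^2)^2=2S-(Y^1-Y^2)^2$ and
\[
c\theta-\frac{\sigma^2}2\theta(1-\theta)+\int\varphi(1-|u|)\,\bar\Pi(du)=\psi_+(\theta)=0.
\]
It follows that the drift of $S^\theta$ is at least $\frac{\sigma^2}2\theta(1-\theta)S^{\theta-2}(Y^1-Y^2)^2$.

The increments of $S^\theta$ over the intervals $[\bar\alpha_k\wedge\bar\zeta,\bar\beta_{k+1}\wedge\bar\zeta]$ add up to at most $(2K)^\theta$, since $S$ vanishes at each $\bar\beta_{k+1}$. So the expected integral of the drift over these intervals is at most $(2K)^\theta$. They cover all times in $[\bar\beta_1,\bar\zeta]$ with $M>\eps$. Let $\eps\to0$, and use $S\leq2M$ and $|Z^1-Z^2|\leq2\sqrt M\,|Y^1-Y^2|$. This proves \eqref{energy}.

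\textbf{Step 2)} Fix $\eta>0$. Let $N_\eps$ be the number of $k$ with $\bar\alpha_k<\bar\zeta$ and $g(R_{\bar\alpha_k})>\eta$. We claim that $\eps^\theta E[N_\eps]\to0$.

Since $g$ is continuous and $g(1)=0$, there is $\rho\in(0,\frac12]$, independent of $\eps$, such that $|Z^1-Z^2|\geq4\rho\eps$ at each of these times. While $M\leq2\eps$, each $Z^i$ has drift bounded by $|b|$ and a martingale part whose predictable quadratic variation grows at rate at most $2C_0\eps$. By Doob's inequality there is $l>0$, independent of $\eps$, with the following property. Given $\cG_{\bar\alpha_k}$, with probability at least $\frac12$, neither solution moves by more than $\rho\eps$ during $[\bar\alpha_k,\bar\alpha_k+l\eps]$.

On this event $\eps/2\leq M\leq2\eps$ and $|Z^1-Z^2|\geq2\rho\eps$ throughout that interval. In particular the interval ends before $\bar\beta_{k+1}\wedge\bar\zeta$. Summing over $k$ gives
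\[
\eps^\theta E[N_\eps]\leq C_\eta\,E\bigg[\int_0^{\bar\zeta}\1_{\{0<M_s\leq2\eps\}}M_s^{\theta-3}(Z^1_s-Z^2_s)^2\,ds\bigg],
\]
which tends to zero by \eqref{energy}.

\textbf{Step 3)} We have
\[
G(\bZ_{t\wedge\bar\zeta})\leq\|g\|_\infty\eps^\theta+\sum_k\1_{\{\bar\alpha_k\leq t\wedge\bar\zeta\}}\,G(\bZ_{t\wedge\bar\zeta\wedge\bar\beta_{k+1}}).
\]
By Proposition \ref{mart}, the $k$th summand has expectation at most $\eps^\theta E[g(R_{\bar\alpha_k});\bar\alpha_k<\bar\zeta]$. Together with \eqref{count} this yields
\[
E\big[G(\bZ_{t\wedge\bar\zeta})\big]\leq\|g\|_\infty\eps^\theta\big(1+E[N_\eps]\big)+2\eta K^\theta.
\]
Let $\eps\to0$, then $\eta\to0$, and finally $K\to\infty$. We obtain $Z^1_t=Z^2_t$ almost surely for each $t$, and right-continuity finishes the proof.
\end{proof}

\begin{proposition}\label{trans}
If $\theta=0$ and $V\neq0$, then $\Gamma\geq0$, and two solutions issued from zero with the same noise coincide.
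\end{proposition}
\begin{proof}
By Lemma \ref{h}, $\Gamma=h'(-1)\geq0$. Neither solution vanishes at positive times. By Proposition \ref{mart}, $(g(R_t))_{t>0}$ is a bounded supermartingale, so it converges almost surely as $t\downarrow0$. Since $g$ is continuous and strictly monotone, $R_t$ converges to a $\cG_0$-measurable limit $R_0$, and $E[g(R_t)]\leq E[g(R_0)]$. It remains to show that $R_0=1$.

By \eqref{X}, $E[X^i_t\,|\,\cG_0]=ct$. By self-similarity, the law of $X^i_t/t$ does not depend on $t$, and it has a finite second moment. The process $\Delta=X^1-X^2$ is a martingale with $|\Delta|=(1-|R|)M$.

On $\{|R_0|<1\}$ the sign of $\Delta_t$ is constant for small $t>0$, because $\Delta$ does not jump across zero. Let $A\in\cG_0$ be the part of this event where the sign is positive. By uniform integrability,
\[
0=\lim_{t\downarrow0}E[\Delta_t/t;A]=\lim_{t\downarrow0}E\big[(1-|R_0|)X^1_t/t;A\big]=c\,E\big[1-|R_0|;A\big].
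\]
So $A$ is a null set. Exchanging the two solutions, we get $|R_0|=1$ almost surely.

It follows that $\Delta_t/t\to0$ in $L^2$. On the other hand,
\begin{align*}
E[\Delta_t^2]&\geq\sigma^2\int_0^tE\big[(Y^1_s-Y^2_s)^2\big]ds\geq\sigma^2\int_0^tE[X^1_s;R_s<0]\,ds\\
&=\frac{\sigma^2t^2}2\big(c\,P(R_0=-1)+o(1)\big).
\end{align*}
Hence $R_0=1$ almost surely.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{S5}
We first treat the case of a convex kink.

\begin{proposition}\label{no}
If $\sigma>0$, $V\neq0$ and $\Gamma<0$, there is no strong solution issued from zero.
\end{proposition}
\begin{proof}
By Proposition \ref{trans}, $\theta>0$. Suppose that $Z^1=\Phi(B,\cN)$ is a strong solution from zero. Following Lemma \ref{basic}(a) up to $T_0$ and applying $\Phi$ afterwards, we obtain strong solutions from every starting point.

\textbf{Step 1) A second solution with almost the same noise.} Fix $\eps>0$ and put $\bar\beta_1=0$. From time $\bar\beta_k$ on, let $Z^2=-Z^1$ until the first time $\bar\alpha_k$ at which $|Z^1|=\eps$. From then on let $Z^2$ follow \eqref{E} with the noise $(B,\cN)$, until the first time $\bar\beta_{k+1}$ at which $Z^1=Z^2=0$. These times do not accumulate, since $Z^1$ is c\`adl\`ag.

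Let $I=\bigcup_k(\bar\beta_k,\bar\alpha_k]$. The drift and jump coefficients of \eqref{E} are odd, and the diffusion coefficient is even. So $Z^2$ is a solution for the noise $(B^\eps,\cN)$, where
\[
B^\eps_t=B_t-2\int_0^t\1_I(s)\,dB_s.
\]
By Proposition \ref{weak}, $Z^2=\Phi(B^\eps,\cN)$ almost surely. Since $I\subset\{|Z^1|\leq\eps\}$, we have $B^\eps\to B$ locally uniformly in probability.

The law of $(B^\eps,\cN)$ does not depend on $\eps$. Under this law, the value of $\Phi$ at time $1$ can be approximated in probability by continuous functions of the noise. Therefore
\begin{align}\label{close}
Z^2_1\to Z^1_1\quad\text{in probability as }\eps\to0.
\end{align}

\textbf{Step 2) The contradiction.} Take $f=\theta g+2\Gamma$ and $F=M^\theta f(R)$. By \eqref{gamma},
\[
\partial f=0,\qquad f(-1)=2h'(-1)\geq0,\qquad f(1)=2\Gamma<0.
\]
Stop the pair when $M$ reaches $K>\eps$. On the intervals $[\bar\alpha_k,\bar\beta_{k+1}]$ both coordinates use the same noise, so $F(\bZ)$ is a martingale there by Proposition \ref{mart}. On $[\bar\beta_k,\bar\alpha_k]$ it starts from zero and equals $f(-1)|Z^1|^\theta\geq0$. So the stopped process has non-negative expectation.

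We have $|F|\leq CM^\theta$, and $\sup_{s\leq1}M_s$ is bounded in $L^2$ uniformly in $\eps$. Letting $K\to\infty$ gives $E[F(\bZ_1)]\geq0$. By \eqref{close} and the continuity of $F$,
\[
0\leq\lim_{\eps\to0}E[F(\bZ_1)]=2\Gamma\,E\big[|Z^1_1|^\theta\big].
\]
The right-hand side is negative because $E|Z^1_1|=c>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The last assertion is Lemma \ref{basic}(a).

\textbf{(I)$\Leftrightarrow$(II).} Suppose that one symmetric solution has the form $\Phi(B,\cN)$. By Proposition \ref{weak}, all of them equal the same function of their noise, which gives (II). The converse is the Yamada--Watanabe argument, see \cite{K}. Two copies of a symmetric solution that are conditionally independent given the noise are solutions on a common stochastic basis. They are symmetric, since symmetry is a property of the law. If they coincide, the solution is strong.

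\textbf{(III)$\Rightarrow$(II).} Under (III) we have $\sigma>0$, $\kappa>0$ and, by \eqref{gamma}, $\gamma\geq0$. Apply Proposition \ref{rec} or Proposition \ref{trans}.

\textbf{(II)$\Rightarrow$(III).} We may assume $z=0$. Indeed, if $\theta>0$, two different symmetric solutions from zero can both be preceded by the same independent solution run from $z$ until $T_0<\infty$. There are three ways in which (III) can fail.
\begin{itemize}
\item If $\sigma=0$, then $Z$ and $-Z$ are different symmetric solutions with the same noise, so (II) fails.
\item If $V=0$ and $\theta=0$, the sign of a symmetric solution is constant on $(0,\infty)$ and uniformly distributed. By Blumenthal's zero-one law for the noise, (I) fails.
\item If $\sigma>0$, $V\neq0$ and $\Gamma<0$, then (I) fails by Proposition \ref{no}.\qedhere
\end{itemize}
\end{proof}

\subsection{Proofs of the Corollaries}\label{S6}

\begin{proof}[Proof of Corollary \ref{cor1}]
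Part (a) is contained in Proposition \ref{trans}.

(b) With $c$ and $\bar\Pi$ fixed, $\psi_\pm$ depend on $\sigma$ only through the summand $\frac{\sigma^2}2\lambda(\lambda-1)$. As $\sigma\to0$, the zeros $\theta$ and $\kappa$ converge to their values $\theta_0<\kappa_0$ for $\sigma=0$. Each factor in \eqref{Gamma} therefore tends to $1$.

For $\lambda\geq1$ we have $\psi_+(\lambda)\geq c\lambda+\frac{\sigma^2}2\lambda(\lambda-1)$. If $\sigma^2\leq c$ and $j\geq2$, this gives
\[
\psi_j-\frac{\sigma^2m_j}2\geq\frac{cj}4-2V([-1,0)).
\]
So all factors beyond a fixed index lie in $[-1,1]$. Also $|\mu_n^{-1}-\mu_{n+1}^{-1}|\leq6n^{-2}$ for $n\geq1$. By dominated convergence, $\Gamma$ tends to a telescoping sum with value $1/\kappa_0>0$.

(c) The modification leaves $\psi_+$ and $\theta$ unchanged and lowers $\psi_-$ by $2p$. So $\kappa\to\infty$ as $p\to\infty$. Recall that $\psi_-\leq\psi_+$ and $\psi_+(\lambda)\sim\sigma^2\lambda^2/2$. Hence all $v_n$ are positive for large $p$, and $v_{2k+1}/v_{2k}\to1$ uniformly in $k$. Grouping the terms of \eqref{Gamma} in pairs gives
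\begin{align}\label{pairs}
\Gamma=\sum_{k=0}^\infty\frac{v_{2k}}{\mu_{2k+1}}\Big(\frac{1/2-\theta}{\kappa+k}-\frac{v_{2k+1}}{v_{2k}}\cdot\frac{1/2+\theta}{\kappa+k+1}\Big).
\end{align}
Since $\theta>0$, every summand is negative for large $p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
For $d\geq2$ we have $\theta=0$, and (a) follows from Theorem \ref{main} and Corollary \ref{cor1}(a). Let $d<2$. Then
\[
\theta=1-\frac d2,\qquad\psi_+(\lambda)=2\lambda(\lambda-\theta),\qquad\psi_-=\psi_+-2p,\qquad2\kappa-\theta=\sqrt{\theta^2+4p}.
\]
For $p=0$ the solution is strong by Theorem \ref{main}. For $p>0$ we find
\[
v_{2k}=v_{2k+1}=\pi_k(p):=\prod_{j=1}^k\Big(1+\frac{2p}{j\big(j+\sqrt{\theta^2+4p}\big)}\Big)
\]
and
\[
\Gamma=\Gamma(p):=\sum_{k=0}^\infty\pi_k(p)\Big(\frac1{\kappa+k}-\frac2{\kappa+k+1/2-\theta}+\frac1{\kappa+k+1}\Big).
\]
The function $\Gamma(p)$ is continuous on $[0,\infty)$, and $\Gamma(0)$ is the series \eqref{star}. If $\theta\geq\frac12$, then \eqref{pairs} shows that $\Gamma(p)<0$ for all $p$, so $p_c=0$.

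Let $\theta<\frac12$. With $u_p(x)=\sum_k\pi_k(p)x^{\kappa+k}$ we have
\[
\Gamma(p)=\int_0^1x^{-1/2-\theta}\big(x^{\theta-1/2}+x^{\theta+1/2}-2\big)\,u_p(x)\,dx.
\]
The bracket is strictly convex in $\log x$, tends to $+\infty$ at $0$, and vanishes at $1$ with positive slope. So it changes sign exactly once in $(0,1)$, from positive to negative, at a point $x_0$.

For $p'>p\geq0$ the quotient $\pi_k(p')/\pi_k(p)$ increases in $k$, and $\kappa$ increases strictly in $p$. Hence $u_{p'}/u_p$ is strictly increasing on $(0,1)$. Comparing it with its value at $x_0$ gives
\[
\Gamma(p')<\frac{u_{p'}(x_0)}{u_p(x_0)}\,\Gamma(p).
\]
Thus $\Gamma(p)\leq0$ implies $\Gamma(p')<0$ for all $p'>p$. Together with continuity and Corollary \ref{cor1}(c), this proves (b). It also shows that $p_c>0$ if and only if $\Gamma(0)>0$. Finally, the series \eqref{star} decreases strictly in $\theta$, from $+\infty$ at $0+$ to $-2$ at $\frac12$. This proves (c).
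\end{proof}

\end{document}
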